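\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{The distance to a Seymour vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seymour's Second Neighborhood Conjecture, now a theorem, says that every oriented graph has a vertex with at least as many second out-neighbors as out-neighbors. We show that, if the minimum outdegree $\delta$ is sufficiently large, then every vertex $u$ reaches such a vertex in at most $d^+(u)-\lceil 2\delta/3\rceil$ steps. This is best possible for every value of $d^+(u)$, and it proves two conjectures of Sadhukhan and Sen for large $\delta$. The proof uses an averaged strengthening of Seymour's conjecture, which holds in all oriented graphs.
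\end{abstract}

\section{Introduction}

All graphs in this paper are finite, nonempty and oriented.\footnote{That is, they have neither loops nor directed cycles of length two.} Write $N(v)$ for the set of out-neighbors of $v$, put $d^+(v)=|N(v)|$, and write $N^{++}(v)$ for the set of vertices at directed distance two from $v$. We call $v$ a \emph{Seymour vertex} if $|N^{++}(v)|\ge|N(v)|$. Seymour's Second Neighborhood Conjecture (SNC) is the statement that a Seymour vertex always exists.

Tournaments were handled by Fisher~\cite{F96}, and again by Havet and Thomass\'e~\cite{HT00}. The general case was proved in 2026 by OpenAI~\cite{OAI26}. Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT26} then found a short proof, and noted that a graph without sinks has two Seymour vertices. Chang, Feng and Zhao~\cite{CFZ26} extended SNC to pairs of relations. All three proofs take a minimal counterexample, following Seacrest~\cite{Seacrest19}, and do not say where the Seymour vertices are.

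Burckel conjectured that every vertex $u$ reaches a Seymour vertex in at most $d^+(u)$ steps; see~\cite[Conjecture~6.14]{S06}. Sadhukhan and Sen~\cite[Theorem~1.3]{SS26} deduced this from SNC. For graphs of minimum outdegree $\delta$, they conjectured that $\lfloor\delta/3\rfloor$ steps suffice from some vertex of outdegree $\delta$, and even from every such vertex~\cite[Conjectures~1.4 and~1.6]{SS26}. They proved the first conjecture for $\delta\le7$, the case $\delta\le6$ being implicit in the work of Kaneko and Locke~\cite{KL01}.

We prove both conjectures for large $\delta$, as the case $d^+(u)=\delta$ of the following theorem.

\begin{theorem}\label{thm:main}
There is a constant $\delta_0$ with the following property. Let $u$ be a vertex of an oriented graph with minimum outdegree $\delta$. If $\delta\ge\delta_0$, then some Seymour vertex is at distance at most
\[
d^+(u)-\lceil 2\delta/3\rceil
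\]
from $u$. For every $\delta$, some Seymour vertex is at distance at most $d^+(u)-\lceil\delta/3\rceil$ from $u$.
\end{theorem}

The first bound is attained for every $k=d^+(u)\ge\delta\ge1$, by a small variation of a construction in~\cite{SS26}. Put $m=\lceil2\delta/3\rceil$, and take disjoint sets $V_0=\{u\},V_1,\dots,V_{k-m+2}$ of sizes $1,k,k-1,\dots,m,2\delta+1$. Add all arcs from $V_i$ to $V_{i+1}$. Inside a set of size $n$, identified with $\mathbb Z/n\mathbb Z$, add the arcs $x\to x+j$ for $1\le j<n/2$. The minimum outdegree is $\delta$, and $V_i$ contains no Seymour vertex for $i<k-m$.

Let $D(v)=N(v)\cup N^{++}(v)$, and say that $v$ \emph{sees} the vertices of $D(v)$. No vertex sees itself. Our main tool is an averaged form of SNC.

\begin{theorem}\label{thm:average}
In every oriented graph $G$, one can assign to each vertex $u$ a vertex $v_u$ that does not see $u$, so that
\[
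\sum_{u\in V(G)}\bigl(|D(v_u)|-2|N(v_u)|\bigr)\ge0.
\]
This remains true if each $D(v)$ is replaced, both in the sum and in the meaning of ``sees'', by any set $D'(v)$ with $D(v)\subseteq D'(v)\subseteq V(G)\sm\{v\}$.
\end{theorem}

\paragraph{Proof overview.}
For a set $X$ of vertices, let $X^+$ and $X^-$ be its closed out- and in-neighborhoods, let $\partial X=X^+\sm X$, and let $b(X)=|\partial X|$. Call $X$ \emph{free} if it contains no Seymour vertex of $G$. If $X$ is nonempty and free, then adding to $X$ the out-neighbors of a Seymour vertex of $G[X]$ decreases $b(X)$. Starting from $X=\{u\}$, this gives Burckel's bound. This is the argument of~\cite{SS26}, where it is credited to Felix and related to one in~\cite{EGGK}.

A set $X$ with $|X|\le k+1$ and $b(X)\le k$ contains a vertex of outdegree at most $3k/2$. So if we could keep $X$ this small, the process would have to stop by the time $k$ reaches $2\delta/3$. The obstacle is that new vertices may send arcs back to old ones, which then cannot be discarded.

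We deal with these arcs in three steps. First, Theorem~\ref{thm:average} shows that either $b(X)$ can be decreased by two, or all old vertices can be discarded. Second, once $b(X)$ is well below $2\delta/3$, it can be decreased at any prescribed constant rate. Otherwise, we would use the many backward arcs to build a counterexample to SNC. It remains to treat small sets with $b(X)$ close to $2\delta/3$. There the graph looks like a sequence of almost regular tournaments, and Theorem~\ref{thm:average} gives the exact count.

\section{Proofs}

We use SNC~\cite{OAI26,BCCT26} in its usual weighted form: \emph{for all nonnegative vertex weights $w$, some vertex $v$ has nonnegative surplus $w(D(v))-2w(N(v))$.} To obtain this form, perturb the weights of a counterexample to positive rationals, clear denominators, and replace each vertex by an independent set of the corresponding size.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
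Let $V=V(G)$ and $n=|V|$. Put $s(v)=|D'(v)|-2|N(v)|\in[-n,n]$ and $s^*(u)=\max\{s(v):u\notin D'(v)\}$. Suppose that $\sum_u s^*(u)<0$. For each integer $t$ with $-2n<t\le2n$, let
\[
A_t=\{v:s(v)\ge t\},\qquad W_t=\{u:s^*(u)<t\},\qquad a_t=n-2|W_t|.
\]
Then $W_t\subseteq D'(v)$ for all $v\in A_t$; in particular $A_t\cap W_t=\emptyset$. Since $\sum_t|W_t|=\sum_u(2n-s^*(u))$, we have $\sum_ta_t=2\sum_us^*(u)$. So the mean $\bar a$ of the numbers $a_t$ is negative.

Give weight $1$ to the vertices of $G$. Add a set $Z$ of new vertices, each of weight $1/(2L)$, consisting of $L$ vertices of each type $t$ and one extra vertex of the lowest type. A vertex of type $t$ receives all arcs from $A_t$ and sends all arcs to $W_t$. Orient the pairs in $Z$ independently at random, from a vertex of type $t$ to one of type $t'$ with probability $\frac12+\frac{a_t-a_{t'}}{4n}$.

A vertex $v\in V$ now sees only vertices of $D'(v)\cup Z$, so its surplus is at most
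\[
s(v)+\Bigl(2n+\frac1{2L}\Bigr)-2\Bigl(\frac{s(v)+2n}2+\frac1{2L}\Bigr)<0.
\]
As $L\to\infty$, with high probability every vertex of each type $t$ dominates weight $n+(a_t-\bar a)/2+o(1)$ in $Z$. Its surplus is then at most $a_t-(a_t-\bar a)+o(1)<0$. This contradicts SNC.
\end{proof}

From now on, $G$ has minimum outdegree $\delta$, and $m=\lceil2\delta/3\rceil$. Thus $\delta\le3m/2\le\delta+1$. We write $\rho(X)$ for the distance from a set $X$ to the nearest Seymour vertex. For $v\in X$, let
\[
P_X(v)=N(v)\sm X,\qquad O_X(v)=N^{++}(v)\cap\partial X,\qquad s_X(v)=|D(v)\cap X|-2|N(v)\cap X|.
\]
Applied to $G[X]$ with $D'(v)=D(v)\cap X$, Theorem~\ref{thm:average} gives vertices $v_u\in X$, for $u\in X$, with
\begin{equation}\label{eq:avg}
u\notin D(v_u)\qquad\text{and}\qquad\sum_{u\in X}s_X(v_u)\ge0.
\end{equation}
Note that no out-neighbor of $v_u$ dominates $u$. For $P\subseteq\partial X$, let
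\begin{align*}
\gamma_X(P)&=|P|-|P^+\sm X^+|=b(X)-b(X\cup P),\\
\theta_X(P)&=2|P|-|P^+\sm X|=\gamma_X(P)-|\partial P\cap\partial X|.
\end{align*}
Both functions are supermodular. If $v\in X$ is not a Seymour vertex, then splitting $D(v)$ into its parts in $X$, in $\partial X$ and outside $X^+$ gives
\begin{equation}\label{eq:basic}
s_X(v)+1\le\gamma_X(P_X(v))-|O_X(v)|\le\theta_X(P_X(v)).
\end{equation}

We begin with the case where the old vertices can be discarded.

\begin{lemma}\label{lem:reset}
Let $X$ be nonempty and free, with $\gamma_X(P)\le1$ for all $P\subseteq\partial X$. Then some nonempty $P\subseteq\partial X$ satisfies $b(P)=|P|-1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basic}, $s_X\le0$ on $X$. So the vertices in~\eqref{eq:avg} all satisfy $s_X(v_u)=0$, and each $P_X(v_u)$ attains the maximum value $1$ of $\theta_X$. By supermodularity, their intersection $P$ also satisfies $\theta_X(P)=1$. No vertex of $P$ dominates any $u\in X$, so $1=2|P|-|P^+|$.
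\end{proof}

Next we treat sets whose boundary is well below $2\delta/3$.

\begin{proposition}\label{prop:fast}
Let $\eta>0$, and let $\delta$ be large in terms of $\eta$. If $T$ is nonempty, $|T|\le\delta^3$ and $b(T)\le(2/3-\eta)\delta$, then $\rho(T)\le\eta\,b(T)+\delta^{1/5}$.
\end{proposition}

We need two lemmas. The first provides a distribution in the spirit of Fisher's~\cite{F96}. It is essentially the dual of Seacrest's arc-weighted form of SNC~\cite{Seacrest15}.

\begin{lemma}\label{lem:dual}
Every oriented graph has a probability distribution $p$ on its vertices such that $p(A^-)\ge2p(A)$ whenever the vertices of $A$ have a common out-neighbor. For all nonnegative vertex weights, the expected surplus under $p$ is nonnegative.
\end{lemma}

\begin{proof}
Consider the pairs $(A,u)$ where $A$ is a set of in-neighbors of $u$. If $p$ does not exist, the minimax theorem gives nonnegative weights on these pairs such that, for every vertex $v$, the pairs with $v\in A^-$ weigh less than twice as much as those with $v\in A$. Put an arc from $(B,v)$ to $(A,u)$ whenever $v\in A$. This graph is oriented, since such an arc implies $v\to u$. Moreover, $(B,v)$ sees only pairs with $v\in A^-$. So every surplus is negative, contradicting SNC. For the last assertion, take $A$ to be the in-neighborhood of $u$, multiply by the weight of $u$, and sum over $u$.
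\end{proof}

Let $\varphi_X=\gamma_X+\theta_X$. A \emph{circuit} of $X$ is an inclusion-minimal set $C\subseteq\partial X$ with $\varphi_X(C)>0$. Every circuit satisfies
\begin{equation}\label{eq:circuit}
0\le|\partial C\cap\partial X|<2\gamma_X(C).
\end{equation}
Put $K=\delta^{1/6}$. A \emph{chain} from $T$ is a sequence $T=X_0,\dots,X_q$ with $X_i=X_{i-1}\cup C_i$, where $C_i$ is a circuit of $X_{i-1}$ and $|C_i\sm T^+|\le K$.

\begin{lemma}\label{lem:round}
Fix $\eta>0$ and a positive integer $R$, and let $\delta$ be large. Suppose that $T$ is nonempty, $|T|\le2\delta^3$ and $b(T)\le(2/3-\eta)\delta$. Then some chain from $T$ ends in a set $X$ such that $X$ is not free, or $b(X\cup P)\le b(T)-R$ for some $P\subseteq\partial X$.
\end{lemma}

\begin{proof}
Suppose not, and put $b=b(T)$. By~\eqref{eq:circuit}, each step of a chain decreases the size of the boundary. So every chain has $q<R$, and its last set $X$ is free and satisfies
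\[
b(X)\le b,\qquad|X\sm T^+|\le KR,\qquad\gamma_X<R,\qquad\varphi_X<2R.
\]
If a circuit $C$ is not contained in $P\subseteq\partial X$, then $\varphi_X(P\cup C)\ge\varphi_X(P)+1$ by supermodularity. Hence:
\begin{itemize}
\item[($*$)] A sequence of circuits of $X$, none of which is contained in the union of the later ones, has fewer than $2R$ terms.
\end{itemize}

Let $j=18$ and $t=jr$, where $r$ is large in terms of $\eta$ and $R$ only. Implicit constants in this proof may depend on $\eta$, $R$ and $r$. A \emph{bundle} is a set $\tau$ of at most $t$ vertices outside $T$ with the following property: for every $X'\supseteq T$ with $|X'\sm T^+|\le KR$, there is a set
\begin{equation}\label{eq:bundle}
W\subseteq X'\cap\bigcup_{x\in\tau}N(x)\qquad\text{with}\qquad|W^+\cap X'|\le2|W|-\sqrt\delta.
\end{equation}
Given a family $\B$ of disjoint bundles, a circuit is \emph{uncovered} if it contains fewer than $2R$ of them. Put $L_0=(4Rt)^{2R}$.

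\begin{claim}
Suppose that $|\B|\le L_0^R$, and that a chain ends in a set $X$ all of whose uncovered circuits have more than $K$ vertices outside $T^+$. Then some circuit $C_i$ of the chain contains a bundle disjoint from all members of $\B$.
\end{claim}

We first derive a contradiction from the claim. Start with the chain $X_0=T$ and with $\B=\emptyset$. Extend the chain by an uncovered circuit whenever possible. Otherwise, add to $\B$ the bundle $\tau\subseteq C_i$ given by the claim, and cut the chain back to $X_{i-1}$.

Consider a period during which $X_0,\dots,X_{i-1}$ stay in the chain. Let $C^1,\dots,C^L$ be the circuits that yield a bundle at position $i$ in this period. Each was uncovered when it was chosen. So each one after the first $2R$ misses a vertex of the first $2R$ bundles of this list. At least $(L-2R)/(2Rt)$ of them therefore miss one fixed vertex of some $C^a$ with $a\le2R$. Keep $C^a$ and repeat the argument on those later circuits. If $L\ge L_0$, this produces a sequence forbidden by~($*$). Thus $L<L_0$.

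The vector of these counts, over all positions $i$, increases lexicographically with each new bundle. Hence $|\B|<L_0^R$ throughout. But then the claim always applies and new bundles are added forever, a contradiction.

It remains to prove the claim. We drop the subscript $X$.

\emph{Step 1: heights.}
Call a vertex of $\partial X\sm T^+$ \emph{private} if all its in-neighbors in $X$ lie in a single $C_i$. Any other vertex of $\partial X\sm T^+$ lies in $\partial C_i\cap\partial X_{i-1}$ for some $i$, so there are at most $2R^2$ of these by~\eqref{eq:circuit}.

We can meet all uncovered circuits of $X$ by repeatedly picking a private vertex from one that is not yet met. By~($*$), this takes fewer than $2R$ picks. Do this $M=\lfloor K/(4R)\rfloor$ times without reusing a vertex, which is possible as $2RM+2R^2<K$. We obtain a set $F$ of at most $2RM$ private vertices that has at least $M$ vertices in every uncovered circuit. The \emph{height} of $v\in X$ is $h(v)=|N(v)\cap F|$.

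The members of $\B$ contain $O(1)$ vertices in total. Choose an interval $[a,a+\Lambda]\subseteq[M/2,M]$ with $\Lambda=\Omega(M)$ that contains the height of none of them. Obtain $X^\circ$ from $X$ by deleting those among them whose height exceeds $a+\Lambda$.

\emph{Step 2: an auxiliary graph.}
Let $H$ consist of $G[X^\circ]$, with unit weights, and a new vertex $z_\tau$ of weight $1/2$ for each $\tau\in\B$ disjoint from $X$. The in-neighbors of $z_\tau$ are the vertices $v\in X^\circ$ with $\tau\subseteq N(v)$. Its out-neighbors form the set $W$ given by~\eqref{eq:bundle} for $X'=X^\circ$. Then $H$ is oriented. Write $\sigma$ for the surplus in $H$, so that $\sigma(z_\tau)\le-\sqrt\delta+O(1)$.

Let $v\in X^\circ$ have $\kappa(v)$ new out-neighbors and $\nu(v)$ deleted ones. Every vertex of $X^\circ$ that $v$ sees in $H$ belongs to $D(v)$. If $v$ sees $z_\tau$ without dominating it, then $\tau$ meets $O(v)$. Since the bundles are disjoint, \eqref{eq:basic} gives
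\begin{equation}\label{eq:sigma}
\sigma(v)\le s_X(v)+\frac{|O(v)|-\kappa(v)}2+\nu(v)\le\gamma(P(v))-\frac{|O(v)|+\kappa(v)}2+\nu(v)-1.
\end{equation}
Suppose that $\sigma(v)>-1$. If $\nu(v)=0$, then $2R>\varphi(P(v))\ge2\gamma(P(v))-|O(v)|>\kappa(v)$. So $P(v)$ contains an uncovered circuit, and $h(v)\ge M$. If $\nu(v)>0$, then $|O(v)|$ is bounded by a constant and $v$ dominates a vertex of height above $a+\Lambda$, so $h(v)\ge a+\Lambda-|O(v)|$. In both cases $h(v)\ge a+\Lambda/2$.

Apply Lemma~\ref{lem:dual} to $H$. The function $\sigma$ is bounded above by a constant and has nonnegative mean under $p$. Therefore the new vertices have mass $O(\delta^{-1/2})$, the vertices of height at least $a+\Lambda/2$ have mass $\Omega(1)$, and by~\eqref{eq:sigma},
\begin{equation}\label{eq:mean}
\sum_{v\in X^\circ}p(v)\bigl(|O(v)|+|\gamma(P(v))|\bigr)=O(1).
\end{equation}
Choose $i$ so that $C_i$ contains mass $\Omega(1)$ of these high vertices. For each integer $\ell\in[a,a+\Lambda/2]$, let $U_\ell=\{v\in C_i\cap X^\circ:h(v)\ge\ell\}$.

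Put $h_i(v)=h(v)$ for $v\in C_i$, and $h_i(v)=0$ otherwise. Since the vertices of $F$ are private, a vertex $v\in X^\circ\sm U_\ell$ with an out-neighbor in $U_\ell$ satisfies $h_i(v)<\ell\le h_i(v)+|O(v)|$. This holds for at most $|O(v)|$ values of $\ell$. By~\eqref{eq:mean}, some $U=U_\ell$ therefore satisfies $p(U^-\sm U)=O(1/M)$ in $H$. Also $p(U)=\Omega(1)$, and $U$ avoids all members of $\B$.

Let $x$ be distributed according to $p$ conditioned on $U$. Put $f(u)=\Pr[u\in N(x)]$ and $g(u)=\Pr[u\in D(x)]$. For $u\in X^\circ$, apply Lemma~\ref{lem:dual} to the set of in-neighbors of $u$ in $U$. Together with~\eqref{eq:basic} and~\eqref{eq:mean}, this gives
\begin{equation}\label{eq:fg}
g\ge2f-O(1/M)\ \text{ on }X^\circ,\qquad\sum_X(g-2f)\le R,\qquad\sum_{\partial X}(g-f)=O(1).
\end{equation}

\emph{Step 3: using the minimum outdegree.}
Let $\alpha_k=3^{-k}/(4R)$, $k_0=\lceil4/\eta\rceil$ and $\alpha=\alpha_{k_0}$. Call $u$ \emph{good} if $u\in T$ and $g(u)\ge\alpha$, or if $u\in X^+\sm T$ and $g(u)-2f(u)\ge\alpha$. We show that at least $\eta\delta/2$ vertices are good.

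Suppose not, and let $Y_k=\{u\in X^+\sm T:f(u)\ge\alpha_k\}$. These sets increase with $k$. The set $Y_0$ meets $F$, because $h\ge M/2$ on $U$. For $k<k_0$, some $y\in Y_k$ has at least $\delta-3b/2-o(\delta)\ge\eta\delta$ out-neighbors in $X^+\sm Y_k$:
\begin{itemize}
\item If $Y_k$ meets $X$, take $y$ of minimum outdegree in $G[Y_k\cap X]$. It has at most $(b+KR)/2$ out-neighbors there, and at most $b$ outside $X$.
\item Otherwise $Y_k\subseteq\partial X$. Take $y\in Y_k$ with at most $b/2$ out-neighbors in $Y_k$. By~\eqref{eq:mean}, it has an in-neighbor $v\in U$ with $\gamma(P(v))\ge-O(1)$, so it has at most $b+O(1)$ out-neighbors outside $X^+$.
\end{itemize}
Each of these $\eta\delta$ vertices $u$ has $g(u)\ge f(y)\ge3\alpha_{k+1}$, so it is good or lies in $Y_{k+1}$. Hence $|Y_{k+1}|\ge|Y_k|+\eta\delta/2$. This gives $|Y_{k_0}|\ge2\delta>|X^+\sm T|$, a contradiction. By~\eqref{eq:fg}, all but $O(1)$ good vertices lie in $X$.

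\emph{Step 4: finding the bundle.}
Let $x_1,\dots,x_j\in U$ and $T\subseteq X''\subseteq X$. Put $N_k=N(x_k)\cap X''$ and $D_k=D(x_k)\cap X''$, and let $\omega$ be the maximum of $2|W|-|W^+\cap X''|$ over all $W\subseteq\bigcup_kN_k$. Take two copies of each $w\in\bigcup_kN_k$. By Hall's theorem, all but $\omega$ of the copies can be matched to distinct vertices, with copies of $w$ matched into $\{w\}^+\cap X''$. At most $|D_k|-2|N_k|+\omega$ vertices of $D_k$ are not matched to a copy of a vertex of $N_k$. Consequently,
\[
\Bigl|\bigcap_kD_k\Bigr|\le2\Bigl|\bigcap_kN_k\Bigr|+\sum_k\bigl(|D_k|-2|N_k|+\omega\bigr).
\]
Equivalently, $j\omega\ge\sum_{u\in X''}\xi(u)$, where
\[
\xi=\prod_k\mathbf 1_{D(x_k)}-2\prod_k\mathbf 1_{N(x_k)}-\sum_k\bigl(\mathbf 1_{D(x_k)}-2\cdot\mathbf 1_{N(x_k)}\bigr).
\]

Now take $t$ independent copies of $x$, split into $r$ groups of size $j$. Let $\tau\subseteq U$ be the set of sampled vertices, and let $\bar\xi$ be the average of $\xi$ over the groups. Put
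\[
\Xi=\sum_T\bar\xi+\sum_{X\sm T}\min(\bar\xi,0).
\]
For every choice of $X''$, some group has $j\omega\ge\Xi$. Each value of $\bar\xi$ has mean $g^j-2f^j-j(g-2f)$ and standard deviation at most $(j+1)/\sqrt r$. Since $|X\sm T|\le\delta$, \eqref{eq:fg} gives
\[
\mathbb E\,\Xi\ge\sum_T(g^j-2f^j)+\sum_{X\sm T}\min\bigl(g^j-2f^j,\ j(g-2f)\bigr)-jR-\frac{(j+1)\delta}{\sqrt r}.
\]
On $X^\circ$, either $f\le3g/4$ or $f=O(1/M)$, so $g^j-2f^j\ge g^j/2-O(\delta^{-3})$. Also $g-2f\ge-O(1/M)$ there, and $|X\sm X^\circ|=O(1)$. The negative terms in the two sums thus add up to $o(\delta)$, while each good vertex of $X^\circ$ contributes at least $\alpha^j/2-o(1)$. As $\alpha$ depends only on $\eta$ and $R$, our choice of $r$ gives $\mathbb E\,\Xi\ge\eta\alpha^j\delta/5$. By~\eqref{eq:mean}, we can fix a sample with
\[
\Xi/j-\sum_{v\in\tau}|O(v)|=\Omega(\delta).
\]

Given $X'$ as in the definition of a bundle, put $X''=X'\cap X$. Take a group with $j\omega\ge\Xi$ and a set $W$ attaining $\omega$. Every vertex of $(W^+\cap X')\sm X$ lies in $X'\sm T^+$, in $\partial C_i\cap\partial X_{i-1}$, or in $O(v)$ for some $v\in\tau$. The first two sets have at most $KR+2R$ vertices together. So~\eqref{eq:bundle} holds, and $\tau$ is the required bundle.
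\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Let $R=\lceil3/\eta\rceil$. Apply Lemma~\ref{lem:round} in rounds, until the set $X$ it provides is not free. After each earlier round, continue from $X\cup P$, with $P$ chosen inclusion-minimal. There are at most $b(T)/R+1$ rounds. Every enlargement decreases the size of the boundary, so at most $\delta^2$ vertices are added in total and the lemma remains applicable.

Let $d(v)$ be the distance from the initial set $T$ to $v$. Put $\lambda=1+1/(3K)$ and $\pi(A)=\sum_{v\in A}\lambda^{d(v)}$. Suppose that a circuit $C$ is added to a set $X$. In the boundary, $C$ is replaced by $E=C^+\sm X^+$. Let $c_i$ and $e_i$ count the vertices of $C$ and $E$ with $d\ge i$, and let $d_0=\max_Cd$. For $i\le d_0$, the set $C'=\{v\in C:d(v)<i\}$ is a proper subset of $C$, and $d\le i$ on $C'^+$. Therefore
\[
1\le\varphi_X(C)-\varphi_X(C')\le3c_i-2e_{i+1}-c_{i+1}.
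\]
Multiplying by $\lambda^{i+1}-\lambda^i$ and summing over all integers $i\le d_0$, we obtain
\[
\pi(E)-\pi(C)\le\frac{\pi(C)-K\lambda^{d_0}}{2K}\le\frac{\pi(C\cap\partial T')}{2K},
\]
where $T'$ is the set at the start of the round. Hence $\pi(\partial X)\le(1+\frac1{2K})\pi(\partial T')\le\lambda^2\pi(\partial T')$ all along the chain.

For the final set $P$, the same comparison with $\gamma_X$ in place of $\varphi_X$ gives $e_{i+1}\le c_i$. So adding $P$ multiplies $\pi(\partial X)$ by at most $\lambda$. Every added vertex $v$ was once in a boundary, and therefore
\[
d(v)\le1+\log_\lambda b(T)+3\bigl(b(T)/R+1\bigr)\le\eta\,b(T)+\delta^{1/5}.\qedhere
\]
\end{proof}

We turn to small sets whose boundary is close to $2\delta/3$. To make an induction possible, we allow some vertices to have additional out-neighbors. A \emph{$c$-layer} is a pair $(Y,S)$ of disjoint sets with $1\le|Y|\le m+c+1$ and $|S|\le m+c$, such that each $y\in Y$ satisfies $N(y)\subseteq Y\cup S$ or is \emph{large}, meaning that it has at least $1.01\delta$ out-neighbors in $Y\cup S$.

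\begin{proposition}\label{prop:near}
There is $\eps>0$ such that, for large $\delta$ and every integer $c$ with $0\le c\le\eps\delta$, each $c$-layer $(Y,S)$ satisfies $\rho(Y)\le c$.
\end{proposition}

In the proof and the next two lemmas, implicit constants are absolute, $\eps$ is small in terms of them, and $e=c+1$. A pair $(Y,S)$ of disjoint sets with $Y\ne\emptyset$ is \emph{tight} if $|Y|,|S|\le m+O(e)$ and
\[
\sum_{y\in Y}\max\bigl(\delta-|N(y)\cap(Y\cup S)|,\,0\bigr)=O(e|Y|).
\]

\begin{lemma}\label{lem:tight}
Let $(Y,S)$ be tight.
\begin{itemize}
\item[(a)] We have $|Y|,|S|\ge m-O(e)$. Only $O(e\delta)$ pairs in $Y$ are non-adjacent, and only $O(e\delta)$ pairs in $Y\times S$ are not arcs. Moreover, $\sum_{y\in Y}\bigl||N(y)\cap Y|-m/2\bigr|=O(e\delta)$.
\item[(b)] Every $A\subseteq Y$ satisfies $|A^+\cap Y|\ge\min(2|A|,m)-O(\sqrt{e\delta})$.
\item[(c)] Suppose that $e\le2$, that $S\subseteq\partial Y$, and that $\beta|Y|$ arcs go from $S$ to $Y$. Then $\beta=O(1)$, and every $A\subseteq S$ with $|S\sm A|\le\sqrt\delta$ satisfies
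\[
\theta_Y(A)\le\tfrac32|S|-\delta-\tfrac12+\beta-|S\sm A|+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The number of arcs from $Y$ to $Y\cup S$ is at least $(3m/2-O(e))|Y|$, and at most $\binom{|Y|}2+|Y||S|$. This gives the first two assertions of~(a). The outdegrees in $G[Y]$ fall short of $m/2$ by $O(e\delta)$ in total and have mean at most $m/2+O(e)$, which gives the third.

For~(b), let $U=Y\sm A^+$. No arc goes from $A$ to $U$. Counting the arcs of $G[Y]$ with tail in $U$ gives $|U||A|+|U|^2/2\le|U|m/2+O(e\delta)$. Hence $|U|\le\max(m-2|A|,0)+O(\sqrt{e\delta})$.

For~(c), part~(a) gives $\beta=O(1)$. Averaging the outdegrees over $A$ gives
\[
\delta\le\frac{|A|-1}2+|\partial A\sm Y|+\beta+o(1).
\]
Now use $\theta_Y(A)=|A|-|\partial A\sm Y|$.
\end{proof}

\begin{lemma}\label{lem:next}
Let $Y_0,Y_1,S$ be disjoint sets such that $(Y_0,Y_1)$ and $(Y_1,S)$ are tight, $\partial Y_1\subseteq Y_0\cup S$, and $Y_1$ is free. Then there is $Y_2\subseteq S$ such that $(Y_1,Y_2)$ and $(Y_2,\partial Y_2\sm Y_1)$ are tight.
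\end{lemma}

\begin{proof}
Apply~\eqref{eq:avg} to $Y_1$. No out-neighbor of $v_u$ dominates $u$, so $\sum_u|N(v_u)\cap Y_0|=O(e\delta)$. Hence some $v\in Y_1$, with $k$ out-neighbors in $Y_0$, satisfies $s_{Y_1}(v)\ge2k-O(e)$. It has at most $m/2-k+O(e)$ out-neighbors in $Y_1$, so $Y_2=N(v)\cap S$ has size at least $m-O(e)$. Thus $(Y_1,Y_2)$ is tight. Since $v$ is not a Seymour vertex,
\[
|Y_2^+\sm Y_1|\le|D(v)\sm Y_1|<2|Y_2|+2k-s_{Y_1}(v)\le2|Y_2|+O(e).
\]
So $|\partial Y_2\sm Y_1|\le m+O(e)$. Finally, only $O(e\delta)$ arcs go from $Y_2$ to $Y_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
We use induction on $c$. Suppose that $\rho(Y)>c$. We may assume that $S\subseteq\partial Y$. The pair $(Y,S)$ is tight, so only $O(e)$ vertices of $Y$ are large.

Take $v_0\in Y$ with $s_Y(v_0)\ge0$. It has fewer than $|Y|/2$ out-neighbors in $Y$. So it is not large, and $P_Y(v_0)$ is a subset of $S$ of size at least $m-O(e)$. Choose $P$ with $P_Y(v_0)\subseteq P\subseteq S$ maximizing $\theta_Y(P)$, and let $Q=\partial P\sm Y$. By~\eqref{eq:basic}, $|P|-|Q|=\theta_Y(P)\ge1$. The pair $(Y,P)$ is tight. So is $(P,Q)$, since only $O(e\delta)$ arcs go from $P$ to $Y$.

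\emph{The case $c=0$.}
Let $\beta|Y|$ arcs go from $S$ to $Y$. We claim that every $v\in Y$ satisfies
\[
s_Y(v)\le\tfrac32|S|-\delta-\tfrac32+\beta-|S\sm N(v)|+o(1).
\]
If $v$ is not large and $|S\sm N(v)|\le\sqrt\delta$, this follows from~\eqref{eq:basic} and Lemma~\ref{lem:tight}(c). Otherwise it follows from
\[
s_Y(v)\le|Y|-2|N(v)\cap(Y\cup S)|+2|S|-2|S\sm N(v)|.
\]
In~\eqref{eq:avg}, the set $S\sm N(v_u)$ contains all in-neighbors of $u$ in $S$, so its mean size is at least $\beta$. Thus $0\le\frac32m-\delta-\frac32+o(1)$, contradicting $\frac32m\le\delta+1$.

\emph{The case $c=1$.}
The set $X=Y\cup P$ is free. Let $Q_0$ consist of the vertices of $Q$ with at least $\sqrt\delta$ in-neighbors in $P$. Then $|Q\sm Q_0|=O(1)$, so $(P,Q_0)$ is tight. Put $q=|Q_0|$, and let $\beta|P|$ arcs go from $Q_0$ to $P$.

Apply Theorem~\ref{thm:average} to $G[X]$, with $D'(v)=D(v)\cap X$ for $v\in Y$, and $D'(v)=(D(v)\cap P)\cup Y$ for $v\in P$. Write $\sigma(v)=|D'(v)|-2|N(v)\cap X|$. We compare $\sigma$ with
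\[
\sigma_0(v)=\begin{cases}-1-q&\text{if }v\in Y,\\ |Y|+\frac32q-\delta-\frac32+\beta-|Q_0\sm N(v)|&\text{if }v\in P.\end{cases}
\]
We have $|N(v)\cap X|\ge\delta-O(1)$ on $Y$, and $|N(v)\cap X|\ge\delta-|Q|+|Q_0\sm N(v)|$ on $P$. Hence every $v\in X$ satisfies
\begin{equation}\label{eq:crude}
\sigma(v)\le\sigma_0(v)+O(1)-|X\sm D'(v)|.
\end{equation}
The same count gives $\sigma(v)\le\sigma_0(v)$ if $v\in Y$ is large, or if $v\in P$ and $|Q_0\sm N(v)|>\sqrt\delta$.

Call $v$ \emph{exceptional} if $v\in Y$ and $|P\sm N(v)|\ge\sqrt\delta$, or if $v\in P$ has an out-neighbor in $Q\sm Q_0$. There are $O(\sqrt\delta)$ exceptional vertices. We check that $\sigma\le\sigma_0+o(1)$ for the non-exceptional vertices not yet treated.

If $v\in Y$, then $A=N(v)\sm X$ is a subset of $S\sm P$, and the choice of $P$ gives $|A^+\sm(X\cup Q)|\ge2|A|$. Since $v$ sees all of $Q_0$ and is not a Seymour vertex, $\sigma(v)\le-1-q$. If $v\in P$, then $\sigma(v)\le|Y|-1+\theta_P(N(v)\cap Q)$, again since $v$ is not a Seymour vertex, and Lemma~\ref{lem:tight}(c) applies.

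A vertex $v$ equals $v_u$ for at most $|X\sm D'(v)|$ vertices $u$. By~\eqref{eq:crude}, each exceptional vertex therefore contributes at most $O(1)$ to $\sum_u(\sigma-\sigma_0)(v_u)$. Hence $\sum_u\sigma_0(v_u)\ge-o(\delta)$.

If $u\in Y$, then $v_u\in Y$. If $u\in P$ has $k$ in-neighbors in $Q_0$, then $\sigma_0(v_u)\le|Y|+\frac32q-\delta-\frac32+\beta-k$, whether $v_u$ lies in $P$ or in $Y$. The mean of $k$ is $\beta$, so
\[
0\le-|Y|(1+q)+|P|\bigl(|Y|+\tfrac32q-\delta-\tfrac32\bigr)+o(\delta).
\]
The numbers $|Y|$, $|P|$ and $q$ are all $m+O(1)$, with $|P|\le m+1$ and $q\le m$. Dividing by $|P|$ gives
\[
\delta\le|P|+\tfrac12q-\tfrac52+o(1)\le\tfrac32m-\tfrac32+o(1),
\]
again a contradiction.

\emph{The case $c\ge2$.}
Now $P$ and $Q$ are both free. Two applications of Lemma~\ref{lem:next} give sets
\[
Q'\subseteq Q,\qquad W=\partial Q'\sm P,\qquad W'\subseteq W,\qquad S'=\partial W'\sm Q'
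\]
such that $(P,Q')$, $(Q',W)$ and $(W',S')$ are tight. We distinguish whether $W$ returns to $Y$.

Suppose first that $|W\cap Y|<\delta/1000$. Let $Y'$ consist of the vertices of $P$ with fewer than $\delta/10$ out-neighbors in $Y$. Then $|P\sm Y'|=O(e)$. We show that $(Y',Q)$ is a $(c-1)$-layer, so that induction gives $\rho(Y)\le c$. The size conditions hold because $|Q|<|P|\le m+c$.

Let $v\in Y'$ have an out-neighbor outside $Y'\cup Q$. Let it have $k$ out-neighbors in $Y$ and $a$ in $P$. If $k>0$, then $v$ sees at least $\delta-|S|>\delta/4$ vertices of $Y$. If $k=0$, it dominates a vertex of $P\sm Y'$ and sees at least $\delta/10$ vertices of $Y$. In both cases, $|D(v)\cap Y|\ge2k+\delta/20$.

Since $k<\delta/10$, the vertex $v$ has at least $\delta/5$ out-neighbors in each of $P$ and $Q'$. So it sees all but $O(e)$ vertices of $Q'$ and of $W$. The sets $Y$, $P$, $Q'$ and $W\sm Y$ are disjoint, and Lemma~\ref{lem:tight}(b) applied in $P$ gives
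\[
2d^+(v)>|D(v)|\ge2k+\min(2a,m)+2m+0.048\,\delta.
\]
As $d^+(v)\le k+a+m+c$, this forces $2a>m$. Then $d^+(v)-k>1.02\delta$, so $v$ has at least $1.01\delta$ out-neighbors in $Y'\cup Q$, as required.

Suppose now that $|W\cap Y|\ge\delta/1000$. Then $I=W'\cap Y$ has size at least $\delta/2000$, so some vertex of $I$ dominates all but $O(e)$ vertices of $P$. These out-neighbors lie in $S'$. Hence $|S'\cap Y|\le|S'\sm P|=O(e)$.

Every vertex of $I$ has at least $\delta-|S|$ out-neighbors in $Y$, all of them in $I\cup S'$. Thus $G[I]$ has minimum outdegree at least $m/2-O(e)$. It follows that $|I|\ge m-O(e)$, and so $|W\sm Y|=O(e)$. Let $T$ be the set $Y\cup P\cup Q'$ without the large vertices of $Y$. It lies within distance two of $Y$, so it is free, and
\[
|T|\le2\delta+O(e),\qquad b(T)=O(e).
\]

If $c>\delta^{1/4}$, then Proposition~\ref{prop:fast}, with a small absolute constant $\eta$, gives $\rho(Y)\le2+c/2+\delta^{1/5}\le c$.

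If $c\le\delta^{1/4}$, choose $B\subseteq\partial T$ maximizing $\theta_T$, and let $X=T\cup B$. For $v\in T$, \eqref{eq:basic} gives
\[
s_X(v)+1\le\theta_X(P_X(v))\le\theta_T(B\cup P_X(v))-\theta_T(B)\le0.
\]
Since $\theta_T(B)\ge0$, each $v\in B$ has $O(e)$ out-neighbors outside $X$. Therefore
\[
s_X(v)+|X\sm D(v)|=|X|-2|N(v)\cap X|\le O(e).
\]
So the sum in~\eqref{eq:avg} has $O(e^2)$ nonnegative terms, each of size $O(e)$. It is thus at most $O(e^3)-|X|<0$, a contradiction.
\end{proof}

We can now combine the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be nonempty, with $|X|\le k+1$ and $b(X)\le k$. Then $\delta\le3k/2$, so $k\ge m$. We prove by induction on $k$ that $\rho(X)\le k-\lceil m/2\rceil$, and that $\rho(X)\le k-m$ if $\delta$ is large. Since $\lceil m/2\rceil=\lceil\delta/3\rceil$, the theorem is the case $X=\{u\}$, $k=d^+(u)$.

Put $X_0=X$. As long as $X_i$ is free and some $P\subseteq\partial X_i$ has $\gamma_{X_i}(P)\ge2$, put $X_{i+1}=X_i\cup P$. Each $X_i$ lies within distance $i$ of $X$ and satisfies $b(X_i)\le k-2i$. Let $X_l$ be the last set.

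If $X_l$ is free, Lemma~\ref{lem:reset} gives a nonempty set $P\subseteq\partial X_l$ with $b(P)=|P|-1\le k-2l-1$. As $\rho(X)\le l+1+\rho(P)$, both bounds follow by induction.

Otherwise $\rho(X)\le l\le\lfloor k/2\rfloor\le k-\lceil m/2\rceil$. This proves the bound for all $\delta$, and also the stronger bound when $k\ge2m$.

Let $\delta$ be large. If $k\le m+\eps\delta$, apply Proposition~\ref{prop:near} to $(X,\partial X)$. So assume that $m+\eps\delta<k<2m$, and put $i=\lceil(k-m)/2+\eps\delta/8\rceil\le k-m$. We are done if $l\le i$. Otherwise $|X_i|\le\delta^3$ and $b(X_i)\le m-\eps\delta/4\le(2/3-\eps/5)\delta$. Proposition~\ref{prop:fast} with $\eta=\eps/5$ then gives
\[
\rho(X)\le i+\rho(X_i)\le\frac{k-m}2+\frac{\eps\delta}8+1+\frac{\eps\delta}5+\delta^{1/5}\le k-m.\qedhere
\]
\end{proof}

Our $\delta_0$ is very large, mainly because of Lemma~\ref{lem:round}. We expect the bound $d^+(u)-\lceil2\delta/3\rceil$ to hold for every $\delta$, but below $\delta_0$ we have proved only $d^+(u)-\lceil\delta/3\rceil$.

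\paragraph{AI statement.}
The proofs and the text of this paper were produced by an AI system. They have not been formally verified.

\end{document}
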